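\documentclass[english, a4paper, reqno]{smfart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{smfthm}
\usepackage[english]{babel}

\providecommand{\wb}{\mathbb{W}}
\providecommand{\T}{\mathbb{T}}
\providecommand{\PP}{\mathbb{P}}
\providecommand{\G}{\mathbb{G}}
\providecommand{\J}{\mathbb{J}}
\providecommand{\w}{\wedge}
\providecommand{\ov}{\overline}
\providecommand{\vol}{\mathop{Vol}\nolimits}
\providecommand{\hess}{\mathop{i d'd''}\nolimits}
\providecommand{\End}{\mathop{End}\nolimits}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}

\begin{document}
\frontmatter
\title{A frame-free computation of the hessian of the Hermitian form on twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulae of Deschamps, Le Du and Mourougane for the hessian $\hess\wb$ of the natural Hermitian form of a twistor space. One computation with the cross product in rank three covers anti-self-dual, quaternionic K\"ahler and hyperk\"ahler base manifolds, and does not need the scalar curvature to be constant. We deduce their convexity theorems for the $1$-cycle space, and the fact that $\wb$ is strong KT only when it is K\"ahler.
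\end{abstract}

\maketitle
\tableofcontents

\mainmatter

\section{Introduction}

Let $(M,g)$ be an anti-self-dual $4$-manifold or a quaternionic K\"ahler $4n$-manifold, possibly hyperk\"ahler. Its twistor space $\T$ is a complex manifold fibred in spheres over $M$. It carries the Hermitian forms
$$\wb=\omega+t\sigma,\qquad t>0,$$
where $\omega$ is the tautological horizontal form and $\sigma$ is the area form of the unit vertical spheres (section~\ref{sec:prel} contains the definitions). Deschamps, Le Du and Mourougane~\cite{DLM} computed $\hess\wb$ and deduced convexity properties of the space $C_1(\T)$ of compact $1$-cycles. The purpose of this text is to prove their results by a much shorter computation.

Write $s$ for the scalar curvature and set $\nu=\frac{s}{4n(n+2)}$. Complete a point $u$ of $\T$ into a quaternionic triple $(u,v,w)$, with fundamental forms $\omega=\omega_u,\omega_v,\omega_w$, and set $\Omega=\omega_v+i\omega_w$. For $n=1$, let $B_u,B_v,B_w$ be the images of these forms under the trace-free Ricci operator. For $n\geq 2$, let them be zero.

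\begin{theoA}(theorem~\ref{th:hess})
With $d^c=i(d''-d')$,
$$\hess\wb=\big((1-t\nu)\omega+tB_u\big)\w\sigma-\frac{\nu(1-t\nu)}{2}\,\Omega\w\ov\Omega-\frac t2\,(B_v^2+B_w^2)-t\,d\nu\w d^c\omega .$$
\end{theoA}

This contains the three hessian computations of~\cite{DLM}, where $s$ is constant (see corollary~\ref{cor:comp}). It shows that $\wb$ is strong KT, that is $\hess$-closed, only if it is K\"ahler (corollary~\ref{cor:skt}). In the Einstein case the sign can be read on the formula, and we recover \cite[theorems A and B]{DLM}.

\begin{theoB}(corollary~\ref{cor:pos} and theorem~\ref{th:psh})
Let $M$ be anti-self-dual and Einstein, or quaternionic K\"ahler, with $s\leq 0$. Then $\hess\wb$ is semi-positive. When $M$ is compact, the volume is a continuous pluri-sub-harmonic exhaustion of $C_1(\T)$.
\end{theoB}

For a hyperk\"ahler manifold there is a holomorphic map $f:\T\to\PP^1$, the Calabi family, and we recover the estimate of \cite[theorem D]{DLM}.

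\begin{theoC}(theorem~\ref{th:hk})
Let $M$ be compact hyperk\"ahler, and let $z\mapsto C_z$ be a holomorphic disc in the component of $C_1(\T)$ that contains the twistor lines. Let $C'_z$ be the component of $C_z$ which is a section of $f$, and $n'$ its variation field. Then
$$\frac{\partial^2}{\partial z\,\partial\ov z}\vol(C_z)\geq\int_{C'_z}\Vert n'\Vert^2\,\sigma .$$
\end{theoC}

The hyperk\"ahler case of theorem A goes back to Kaledin and Verbitsky~\cite{KV}. In~\cite{DLM}, the hessian in dimension four is evaluated on six kinds of quadruples of vector fields by means of Lie brackets, and the quaternionic K\"ahler case is modelled on that one. The shortest earlier computation that we know in dimension four is due to Fu and Zhou~\cite[proof of theorem 3.5 and remark 3.8]{FZ1}. They assume $s$ constant, split the curvature into six complex coefficients in a moving unitary coframe, and differentiate using the structure equations of this coframe and the Bianchi identity. They also mention a formula in local frames due to Nannicini~\cite[remark 3.4]{FZ1}.

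Our proof rests on one observation. Let $D$ be the rank three bundle of which $\T$ is the sphere bundle, and let $u$ be the tautological section. Then
$$d^c\wb=\Psi\cdot(u\times\nabla u),$$
where $\Psi$ is a $D$-valued $2$-form that comes from $M$ and is covariantly closed when $s$ is constant. The hessian follows by applying the Leibniz rule once. The derivatives are taken without coframes, connection forms, brackets or curvature components, and the dimension of $M$ plays no part in them.

The tools are classical. Differentiating the tautological section of $D$ is the method of Bryant and Salamon~\cite{BS}. Our formula for $d\sigma$ expresses the closedness of the $2$-form studied by Reznikov~\cite{Rez} and by Fine and Panov~\cite[proposition 2.1]{FP}. The passage from $\hess\wb$ to the cycle space is Barlet's argument~\cite{Bar78}, applied to twistor spaces in~\cite{DLM} and~\cite{Ver}. We take from the literature only the decomposition of the Riemann tensor, the integrability of $\T$, and general facts on cycle spaces. No result of~\cite{DLM} is used.

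Section~\ref{sec:prel} sets up the notation. Section~\ref{sec:main} proves theorems A and B. Section~\ref{sec:hk} specialises to Calabi families, where we also recover the Kodaira-Spencer formula of \cite[theorem C]{DLM}.

\section{Preliminaries on twistor spaces}\label{sec:prel}

\subsection{Constructions on the base manifold}

Throughout, $(M,g)$ is a connected Riemannian $4n$-manifold and $D\subset\End(TM)$ is a parallel sub-bundle, locally spanned by orthogonal almost complex structures $I,J,K=IJ=-JI$. For $n\geq2$, this means that $M$ is quaternionic K\"ahler. For $n=1$, we take $D=\bigwedge^+$ and assume that $M$ is anti-self-dual, that is $W^+=0$. (In dimension four, quaternionic K\"ahler means anti-self-dual and Einstein.) The manifold is hyperk\"ahler when $I,J,K$ can be chosen global and parallel.

The rule $ab=-(a\cdot b)\,Id+a\times b$ defines on $D$ a parallel scalar product and a parallel cross product, for which $(I,J,K)$ is a direct orthonormal basis. We extend both products to $D$-valued forms by taking the wedge product of the coefficients. We write $\nabla$ for the covariant \emph{exterior} derivative; it satisfies the graded Leibniz rule for both products. If $\alpha$ is a $D$-valued form and $a\in D$, we set $\alpha_a=\alpha\cdot a$.

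Two $D$-valued $2$-forms live on $M$. The fundamental form $\Phi$ and the curvature $R$ are defined by
$$\Phi_a=\omega_a:=g(a\,\cdot,\cdot),\qquad\qquad\nabla\nabla a=a\times R$$
for all sections $a$ of $D$. The tensor $\Phi$ is parallel and the Levi-Civita connection has no torsion. Together with the Bianchi identity, this gives
\begin{equation}\label{eq:closed}
\nabla\Phi=0,\qquad\nabla R=0.
\end{equation}

The Riemann tensor $R^g(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ acts on $D$ by commutators, so its component along $D$ is $-\frac12R(X,Y)$. Its classical decomposition yields
\begin{equation}\label{eq:curv}
R=\nu\Phi+B,\qquad\nu=\frac{s}{4n(n+2)},
\end{equation}
with the following meaning.
\begin{itemize}
\item For $n=1$, the form $R_a$ is the image of $\omega_a$ under the curvature operator. On $\bigwedge^+$ this operator is the sum of $W^++\frac{s}{12}Id$ and of the trace-free Ricci operator $\bigwedge^+\to\bigwedge^-$ (see~\cite{AHS}). So each $B_a$ is an anti-self-dual form, and $B=0$ exactly when $g$ is Einstein.
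\item For $n\geq2$, the metric is Einstein and $R^g=\nu R^0+R^1$. Here $R^1(X,Y)$ commutes with $D$, and $R^0$ is the curvature tensor of $\mathbb{HP}^n$ with sectional curvatures in $[\frac14,1]$, whose component along $D$ is $-\frac12\Phi$ (\cite{Ale}, \cite[theorem 3.1]{Sal}). So $B=0$.
\end{itemize}
In particular $\nu$ is constant whenever $B=0$. We shall use three pointwise facts. For $u,a,b\in D$ with $u$ of norm one,
\begin{equation}\label{eq:alg}
\omega_a(u\,\cdot,u\,\cdot)=-\omega_a\ \text{ if }a\perp u,\qquad B_a(u\,\cdot,u\,\cdot)=B_a,\qquad\omega_a\w B_b=0.
\end{equation}
The first holds because $a$ anti-commutes with $u$. The other two hold because, in dimension four, anti-self-dual forms commute with $D$ as endomorphisms, and have zero wedge product with self-dual forms.

\subsection{Constructions on the twistor space}

The twistor space $\pi:\T\to M$ is the unit sphere bundle of $D$. We pull back $D$, its connection and the forms of $M$ to $\T$ without changing notation. On $\T$ the bundle $D$ has a tautological unit section $u$, and we set
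$$\tau=\nabla u.$$
This $1$-form takes its values in $u^\perp$. Its kernel is the horizontal distribution, and it identifies the vertical tangent space with $u^\perp$. For a $D$-valued form $\alpha$, let
$$\alpha^\perp=\alpha-\alpha_u\,u=-u\times(u\times\alpha)$$
be its projection on $u^\perp$.

The almost complex structure $\J$ and the metric $\G$ are defined by
$$\pi_\star\circ\J=u\circ\pi_\star,\qquad\tau\circ\J=u\times\tau,\qquad\G=\pi^\star g+t\,|\tau|^2.$$
The structure $\J$ is integrable (\cite{AHS} for $n=1$, \cite[theorem 4.1]{Sal} for $n\geq2$). The fibres have radius $\sqrt t$. The metrics of~\cite{DLM} correspond to $t=2$, and to $t=1$ for Calabi families.

Since $\tau$ is orthogonal to $u$, the form $\tau\times\tau$ is a multiple of $u$. The first equality below therefore defines a $2$-form $\sigma$, and the second is the definition of $R$:
\begin{equation}\label{eq:tau}
\tau\times\tau=2\sigma u,\qquad\nabla\tau=u\times R.
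\end{equation}
Explicitly, $\sigma(V,V')=(u\times\tau(V))\cdot\tau(V')$. With $\omega:=\Phi\cdot u$, the Hermitian form is
$$\wb=\G(\J\cdot,\cdot)=\omega+t\sigma,$$
and both $\omega$ and $\sigma$ are semi-positive forms of type $(1,1)$.

Finally, let $(u,v,w)$ be a direct orthonormal basis of $D$ at a point of $\T$. The form $\Omega=\omega_v+i\omega_w$ has type $(2,0)$, because $vu=-w$ and $wu=v$. The forms
$$\Phi^\perp\cdot\Phi^\perp=\omega_v^2+\omega_w^2=\Omega\w\ov\Omega,\qquad B^\perp\cdot B^\perp=B_v^2+B_w^2$$
do not depend on the choice of $(v,w)$.

\section{Twistor spaces of anti-self-dual and quaternionic K\"ahler manifolds}\label{sec:main}

\subsection{Computations of $d\wb$ and $d^c\wb$}

Set $d^c=i(d''-d')$, so that $dd^c=2\hess$. For a form $\alpha$ of type $(1,1)$, comparing types gives $d^c\alpha=-d\alpha(\J\cdot,\J\cdot,\J\cdot)$.

\begin{prop}\label{prop:d}
Let $\Psi=(1-t\nu)\Phi+tB$. Then
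$$d\wb=\big((1-t\nu)\Phi-tB\big)\cdot\tau,\qquad\qquad d^c\wb=\Psi\cdot(u\times\tau).$$
\end{prop}

\begin{proof}
By~(\ref{eq:closed}), $d\omega=\Phi\cdot\tau$. Now differentiate $2\sigma=u\cdot(\tau\times\tau)$. The term $\tau\cdot(\tau\times\tau)=2(\tau\cdot u)\w\sigma$ vanishes, so by~(\ref{eq:tau})
$$d\sigma=u\cdot(\nabla\tau\times\tau)=\big(u\times(u\times R)\big)\cdot\tau=-R\cdot\tau .$$
Hence $d\wb=(\Phi-tR)\cdot\tau$, which is the first formula by~(\ref{eq:curv}).

Only $\Phi^\perp$ and $B^\perp$ contribute to it, since $\tau\perp u$. Apply $\J$ to all the arguments. By~(\ref{eq:alg}), $\Phi^\perp$ changes sign and $B^\perp$ is unchanged, while $\tau$ becomes $u\times\tau$. This gives the second formula.
\end{proof}

The proof is also valid for $t=0$, where it gives $d^c\omega=\Phi\cdot(u\times\tau)$.

\subsection{Computation of $\hess\wb$}

\begin{theo}\label{th:hess}
On the twistor space of an anti-self-dual $4$-manifold or of a quaternionic K\"ahler $4n$-manifold,
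\begin{equation}\label{eq:hess}
\hess\wb=\Psi_u\w\sigma-\frac{\nu(1-t\nu)}{2}\,\Omega\w\ov\Omega-\frac t2\,B^\perp\cdot B^\perp-t\,d\nu\w d^c\omega ,
\end{equation}
where $\Psi_u=(1-t\nu)\omega+tB_u$.
\end{theo}

\begin{proof}
By~(\ref{eq:curv}), $\Psi=(1-2t\nu)\Phi+tR$. So (\ref{eq:closed}) and~(\ref{eq:tau}) give
$$\nabla\Psi=-2t\,d\nu\w\Phi,\qquad\qquad\nabla(u\times\tau)=\tau\times\tau+u\times(u\times R)=2\sigma u-R^\perp .$$
Differentiating $d^c\wb=\Psi\cdot(u\times\tau)$, we obtain
$$2\hess\wb=2\,\Psi_u\w\sigma-\Psi^\perp\cdot R^\perp-2t\,d\nu\w d^c\omega .$$
By the last relation in~(\ref{eq:alg}), $\Psi^\perp\cdot R^\perp=\nu(1-t\nu)\,\Phi^\perp\cdot\Phi^\perp+t\,B^\perp\cdot B^\perp$.
\end{proof}

The values on vectors of pure direction and pure type are now immediate.

\begin{coro}\label{cor:comp}
Assume that $s$ is constant. For horizontal vectors $X_k$ and vertical vectors $U_k$, all of type $(1,0)$,
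\begin{align*}
\hess\wb(X_1,U_1,\ov X_2,\ov U_2)&=\Big((1-t\nu)\,g(X_1,\ov X_2)-it\,B_u(X_1,\ov X_2)\Big)\;U_1\cdot\ov U_2,\\
\hess\wb(X_1,X_2,\ov X_3,\ov X_4)&=\frac{\nu(t\nu-1)}{2}\,\Omega(X_1,X_2)\,\ov{\Omega(X_3,X_4)}\\
&\quad+t\,B^\perp(X_1,\ov X_3)\cdot B^\perp(X_2,\ov X_4)-t\,B^\perp(X_1,\ov X_4)\cdot B^\perp(X_2,\ov X_3).
\end{align*}
Up to the order of the arguments, all the other pure components vanish.
\end{coro}

\begin{proof}
The last term of~(\ref{eq:hess}) is zero. The form $\sigma$ is vertical of type $(1,1)$. The forms $\omega$ and $B_a$ are horizontal of type $(1,1)$, and $\Omega$ is horizontal of type $(2,0)$. It remains to use $\omega(X_1,\ov X_2)=i\,g(X_1,\ov X_2)$ and $\sigma(U_1,\ov U_2)=i\,U_1\cdot\ov U_2$.
\end{proof}

\begin{rema}
For $t=2$, this is the list of components of \cite[sections 4 and 5]{DLM}, where the term in $B_u$ is left as a derivative along the fibre. In the quaternionic K\"ahler case, the arXiv version of~\cite{DLM} has $\frac{s}{2n(n+2)}$ in place of $\nu$. The value in~(\ref{eq:curv}) is the one that gives $\frac s{12}$ for $n=1$, as in their section 4. This factor has no effect on the convexity statements.
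\end{rema}

\begin{coro}\label{cor:skt}
The following are equivalent: (i) $\hess\wb=0$; (ii) $g$ is Einstein and $t\nu=1$; (iii) $d\wb=0$.
\end{coro}

\begin{proof}
The part of~(\ref{eq:hess}) with two vertical arguments is $\Psi_u\w\sigma$. So (i) forces $(1-t\nu)\omega_u+tB_u=0$ for all $u$. As $B_u$ is zero or anti-self-dual, both terms vanish, which is (ii). Proposition~\ref{prop:d} shows that (ii) implies (iii), and (iii) clearly implies (i).
\end{proof}

For $n=1$ and $t=2$, condition (ii) says that $g$ is Einstein with $s=6$. The Einstein condition cannot be omitted, as $S^1\times S^3$ shows.

\subsection{Convexity of the $1$-cycle space}

A real $(2,2)$-form is \emph{semi-positive} if it restricts to a non-negative multiple of the orientation form on every complex $2$-plane. This holds for a product of two semi-positive $(1,1)$-forms, and for $\Omega\w\ov\Omega$ when $\Omega$ has type $(2,0)$.

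\begin{coro}\label{cor:pos}
If $g$ is Einstein, then
$$\hess\wb=(1-t\nu)\Big(\omega\w\sigma-\frac\nu2\,\Omega\w\ov\Omega\Big).$$
This form is semi-positive when $s\leq0$.
\end{coro}

\begin{proof}
Put $B=0$ and $d\nu=0$ in~(\ref{eq:hess}). For $\nu\leq0$, the coefficients $1-t\nu$ and $-\nu$ are non-negative.
\end{proof}

Assume now that $M$, hence $\T$, is compact, and set $\vol(C)=\int_C\wb$ for $C\in C_1(\T)$. Let $\Delta$ be the unit disc. We use the following general results.
\begin{enumerate}
\item The space $C_1(\T)$ is a reduced complex space. A holomorphic map $z\mapsto C_z$ from $\Delta$ to $C_1(\T)$ has a graph $S$. This is an effective $2$-cycle of $\Delta\times\T$ whose components dominate $\Delta$ and whose general fibre, counted with multiplicities, is $C_z$~\cite{Bar75}.
\item Integration on the regular part of an analytic cycle defines a closed current~\cite{Lel}.
\item For a continuous $2$-form $\alpha$ on $\T$, the function $C\mapsto\int_C\alpha$ is continuous on $C_1(\T)$~\cite{Bar78}. The sets $\{\vol\leq c\}$ are compact, by the theorem of Bishop and Lieberman~\cite{Lie}.
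\item A continuous function on a complex space is pluri-sub-harmonic if its pull-back by every holomorphic map from $\Delta$ is sub-harmonic~\cite[theorem 5.3.1]{FN}.
\end{enumerate}

\begin{theo}\label{th:psh}
If $M$ is compact and Einstein with $s\leq0$, then $\vol$ is a continuous pluri-sub-harmonic exhaustion of $C_1(\T)$.
\end{theo}

\begin{proof}
By the third result above, $\vol$ is a continuous exhaustion. Take a holomorphic disc $z\mapsto C_z$ with graph $S$, and a smooth function $\chi\geq0$ with compact support in $\Delta$. The current of integration on $S$ is closed and of pure type, hence $d'$- and $d''$-closed, and $\chi$ has compact support on $S$. Fubini's theorem and two integrations by parts give
\begin{equation}\label{eq:push}
\int_\Delta\vol(C_z)\,\hess\chi=\int_S\wb\w\hess\chi=\int_S\chi\,\hess\wb .
\end{equation}
The last integral is non-negative by corollary~\ref{cor:pos}, since the projection $S\to\T$ is holomorphic. So the continuous function $z\mapsto\vol(C_z)$ is sub-harmonic, and the fourth result applies.
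\end{proof}

\begin{rema}
For a compact anti-self-dual $4$-manifold with constant $s\leq0$, the Einstein assumption can be dropped if $t$ is small. Indeed $-B_v^2-B_w^2$ is a non-negative multiple of $\omega^2$, and $\Psi_u\geq\omega+tB_u\geq0$ for small $t$. So~(\ref{eq:hess}) is semi-positive and the preceding proof applies. Positivity for $s<0$ and small fibres was noticed by Fu and Zhou~\cite{FZ2} in the setting of Hermitian surfaces.
\end{rema}

\section{Calabi families of hyperk\"ahler manifolds}\label{sec:hk}

Let $M$ be hyperk\"ahler. Then $R=0$, and the parallel frame $(I,J,K)$ turns $u$ into a holomorphic map $f:\T\to S^2=\PP^1$, whose fibres are tangent to the horizontal distribution. We have $\sigma=f^\star w_{\PP^1}$, where $w_{\PP^1}$ is the area form of the unit sphere. Proposition~\ref{prop:d} and theorem~\ref{th:hess} become
\begin{equation}\label{eq:hk}
d\wb=\Phi\cdot\tau,\qquad\qquad\hess\wb=\omega\w\sigma=\wb\w f^\star w_{\PP^1}.
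\end{equation}

\subsection{The Kodaira-Spencer form}

Let $U\in u^\perp$ be a tangent vector to $\PP^1$ at $u$, and let $U^h=\frac12(U-iuU)$ be its $(1,0)$ part. The Kodaira-Spencer form $\kappa_U:T^{0,1}\to T^{1,0}$ of the fibre $f^{-1}(u)$ is the first order variation of $T^{0,1}$ in the direction $U$. For $X\in T^{0,1}$, the term of order one in
$$(u+\varepsilon U)(X+\varepsilon\kappa_UX)=-i(X+\varepsilon\kappa_UX)+O(\varepsilon^2)$$
gives $\kappa_UX=\frac i2UX$.

The two sides of the next formula are not homogeneous of the same degree in $U$, so a normalisation is needed. We take $U$ of norm one, and $\Omega_u=\omega_U+i\omega_{uU}$ as the holomorphic symplectic form of $f^{-1}(u)$.

\begin{prop}
For horizontal vectors $X,Y$ of type $(0,1)$,
$$d''\wb(U^h,X,Y)=-2\,\Omega_u(\kappa_UX,\kappa_UY).$$
\end{prop}

\begin{proof}
Since $2\omega_U=\Omega_u+\ov\Omega_u$, the form $2\omega_U$ agrees with $\Omega_u$ on $(1,0)$-vectors and with $\ov\Omega_u$ on $(0,1)$-vectors. By~(\ref{eq:hk}), the left side is $\Phi(X,Y)\cdot U^h=\frac12\ov\Omega_u(X,Y)=\omega_U(X,Y)$. The right side is $\frac12\Omega_u(UX,UY)=\omega_U(UX,UY)=\omega_U(X,Y)$.
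\end{proof}

\subsection{Convexity of the cycle space of twistor lines}

Assume that $M$ is compact, and let $C_1^0(\T)$ be the component of $C_1(\T)$ that contains the fibres of $\pi$. The degree $\frac1{4\pi}\int_C\sigma$ of $f$ on $C$ is a continuous integer-valued function, so it equals $1$ on $C_1^0(\T)$. Each such cycle $C$ is thus the sum of a section $C'$ of $f$ and of curves contracted by $f$.

Let $z\mapsto C_z$ be a holomorphic disc in $C^0_1(\T)$ with graph $S$. By the same degree count, exactly one component $S'$ of $S$ is mapped onto $\Delta\times\PP^1$ by $Id\times f$, and it has multiplicity one and degree one. The map $S'\to\Delta\times\PP^1$ is then a proper modification of a smooth surface, hence an isomorphism outside a discrete subset of $\Delta\times\PP^1$. Away from this subset, its inverse gives a holomorphic map $\gamma(z,\zeta)$ to $\T$, with $f(\gamma(z,\zeta))=\zeta$, which parametrises the sections $C'_z$. The variation field $n'=\partial\gamma/\partial z$ is horizontal, and we set $\Vert n'\Vert^2=g(n',\ov{n'})$.

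\begin{theo}\label{th:hk}
The function $\vol$ is a continuous pluri-sub-harmonic exhaustion of $C_1^0(\T)$. Along every holomorphic disc,
$$\frac{\partial^2}{\partial z\,\partial\ov z}\vol(C_z)\geq\int_{C'_z}\Vert n'\Vert^2\,\sigma$$
in the sense of distributions, and pointwise on every open set where $\vol(C_z)$ is of class $C^2$. Equality holds as distributions if the general $C_z$ is irreducible.
\end{theo}

\begin{proof}
The first assertion follows from theorem~\ref{th:psh}, because $C^0_1(\T)$ is closed in $C_1(\T)$. Since $\gamma^\star\sigma=w_{\PP^1}$ has top degree in $\zeta$, formula~(\ref{eq:hk}) gives
$$\gamma^\star\hess\wb=\gamma^\star\omega\w w_{\PP^1}=\Vert n'\Vert^2\,i\,dz\w d\ov z\w w_{\PP^1}.$$
The components of $S$ other than $S'$ contribute non-negatively to~(\ref{eq:push}), and there are none if the general $C_z$ is irreducible. Discarding them, we get for $\chi\geq0$
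$$\int_\Delta\vol(C_z)\,\hess\chi\geq\int_\Delta\chi\,\Big(\int_{C'_z}\Vert n'\Vert^2\,\sigma\Big)\,i\,dz\w d\ov z ,$$
which is the inequality in the sense of distributions. The inner integral is lower semi-continuous in $z$ by Fatou's lemma, and this gives the pointwise statement.
\end{proof}

\backmatter

\end{document}
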